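# Trotter products for non-autonomous evolution equations on Hilbert spaces: sharp rates with and without subordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator-norm error of Trotter products for $u'(t)=-C(t)u(t)$, where $C(t)$ is a sum of non-negative self-adjoint operators and is $\beta$-Hölder continuous relative to its $\alpha$-th power. Neidhardt, Stephan and Zagrebnov obtained the rate $n^{-\beta}$ for $2\alpha-1<\beta<1$, when $C(t)=A+B(t)$ and $B(t)$ is subordinate to $A^\alpha$. We show that subordination can be replaced by uniform self-adjointness of the sum. All summands and domains may depend on time, and only the sum has to be regular. The range of exponents is then exact, and for $\beta=1$ the sharp rate is $\sqrt{\log n}/n$. Under subordination we find the sharp rate for all exponents. In particular, the logarithm in the theorem of Ichinose and Tamura can be removed.

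## 1 Introduction

On a separable Hilbert space $\mathfrak H$ consider the equation
$$
u'(t)=-C(t)u(t),\quad u(s)=x,\qquad C(t)=A_1(t)+\dots+A_m(t),\quad t\in\mathcal I=[0,T]. \tag{1.1}
$$

**Assumption 1.1.**

**(H1)** Each $A_i(t)$ is self-adjoint and non-negative. The sum $C(t)$ is self-adjoint on $\bigcap_i\operatorname{dom}A_i(t)$, $C(t)\ge1$, and $M:=\sup_{i,t}\|A_i(t)C(t)^{-1}\|<\infty$.

**(H2)** There are $\alpha\in[0,1)$, $\beta\in(0,1]$ and $L$ such that, for all $s,t\in\mathcal I$, $u\in\operatorname{dom}C(s)$ and $v\in\operatorname{dom}C(t)$,
$$
|(C(s)u,v)-(u,C(t)v)|\le L|t-s|^\beta\,\|C(s)^\alpha u\|\,\|C(t)^\alpha v\| .
$$

Two further conditions are used only where indicated.

**(H3)** Each $\operatorname{dom}A_i(t)$ is independent of $t$, and $\|(A_i(t)-A_i(s))(1+A_i(s))^{-1}\|\le L|t-s|^\delta$ for some $\delta>0$.

**(S$_a$)** Here $a\in[0,1]$ and $m=2$. The summands, in either order, are self-adjoint operators $A\ge1$ and $B(t)\ge0$ with $\operatorname{dom}A^a\subseteq\operatorname{dom}B(t)$ and $\sup_t\|B(t)A^{-a}\|<\infty$.

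We call (S$_a$) with $a<1$ *subordination*. Let $U(t,s)$ be the propagator of (1.1), see Section 2. For $0\le s<t\le T$ put $h=(t-s)/n$ and $t_j=s+jh$, choose any $r_j\in[t_j,t_{j+1}]$, and set
$$
F_j=e^{-hA_1(r_j)}\cdots e^{-hA_m(r_j)},\qquad V_n(t,s)=F_{n-1}\cdots F_0 .
$$
We write $\mathrm{err}_n$ for the supremum of $\|V_n(t,s)-U(t,s)\|$ over all $s$, $t$ and $r_j$.

For time-independent summands with self-adjoint sum, Ichinose, Tamura, Tamura and Zagrebnov [4] proved $\mathrm{err}_n=O(1/n)$. For general form sums norm convergence can fail [10].

The time-dependent results closest to ours assume (H2) and (S$_\alpha$). For $\beta=1$, Ichinose and Tamura [3] obtained $O(\log n/n)$, which is recorded in [13] as the best known bound. For $2\alpha-1<\beta<1$, Neidhardt, Stephan and Zagrebnov [7] obtained $O(n^{-\beta})$. They also suggested that the bound of [3] might not be optimal. A Banach space version is in [8]. Strong convergence for two time-dependent summands is treated in [11].

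Our results are summarised below. The upper bounds are Theorems 3.4 and 3.5, and every rate shown is attained.

| Hypotheses | $\beta<2\alpha-1$ | $\beta=2\alpha-1$ | $2\alpha-1<\beta<1$ | $\beta=1$ |
|---|---|---|---|---|
| (H1), (H2) | convergence can fail | any given power rate can fail | $n^{-\beta}$ | $\sqrt{\log n}/n$, and $1/n$ under (H3) |
| (H2), (S$_a$), $a<1$ | $n^{-\beta(1-a)/(2\alpha-a-\beta)}$ | $n^{-\beta}$ | $n^{-\beta}$ | $1/n$ |

The first row contains both the estimate of [7] and the above estimate of [4]. Thus either of the two hypotheses of [7], subordination and $\beta>2\alpha-1$, suffices by itself for a power rate, but they cannot both be dropped. We do not decide whether $\mathrm{err}_n\to0$ always holds for $\beta=2\alpha-1$ without subordination.

The proof compares two discrete evolutions by an energy estimate. Their one-step difference factors through an operator that both evolutions dissipate. This factorisation is a variant of the resolvent estimate of [4], and is akin to Shmul'yan's relation between contractions [2]. A pigeonhole argument then transfers smoothing from one evolution to the other.

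Section 2 constructs the propagators. Section 3.1 contains the discrete estimates, Section 3.2 the main theorems, and Section 4 the lower bounds and an application.

**Notation.** We write $X\lesssim Y$ if $X\le cY$, where $c$ depends only on $T$, $m$, the constants in the hypotheses and the exponents involved. We use the Heinz inequality: if $S,S'\ge0$ are self-adjoint, $\operatorname{dom}S'\subseteq\operatorname{dom}S$ and $\|Su\|\le c\|S'u\|$, then $\|S^\theta u\|\le c^\theta\|S'^\theta u\|$ for $\theta\in[0,1]$. We put
$$
\varphi(z)=\frac{1-e^{-z}}z,\qquad \chi(z)=\frac{1-\varphi(z)}{1-e^{-z}} .
$$
Both functions extend to bounded continuous functions on $[0,\infty)$.

## 2 Propagators

By a *solution* of (1.1) we mean a continuous function on $[s,T]$ with $u(s)=x$ which is locally absolutely continuous on $(s,T]$ and satisfies the equation almost everywhere.

Assume first (H1), (H2) and $\beta>2\alpha-1$, and put $\theta_0=1+\beta-\alpha$. Then $\theta_0>\alpha$. We follow the classical method of Yosida approximations and Volterra equations [1, 5].

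For $0<\varepsilon\le T$ let $C_\varepsilon=C(1+\varepsilon C)^{-1}$. Applying (H2) to $u=(1+\varepsilon C(s))^{-1}x$ and $v=(1+\varepsilon C(t))^{-1}y$ gives
$$
\|C_\varepsilon(t)^{-\alpha}(C_\varepsilon(t)-C_\varepsilon(s))C_\varepsilon(s)^{-\alpha}\|\le L|t-s|^\beta. \tag{2.1}
$$

**Lemma 2.1.** *Let $\pi:\mathcal I\to\mathcal I$ be the identity, or a step function with $|\pi(r)-r|\le\varepsilon$. Let $W$ be the propagator of the bounded family $G(r)=C_\varepsilon(\pi(r))$. For $0\le\theta<\theta_0$,*
$$
\|G(t)^\theta W(t,s)\|+\|W(t,s)G(s)^\theta\|\lesssim(t-s+\varepsilon)^{-\theta}.
$$

*Proof.* We have
$$
W(t,s)-e^{-(t-s)G(t)}=\int_s^te^{-(t-r)G(t)}(G(t)-G(r))W(r,s)\,dr .
$$
Since $0\le G\le1/\varepsilon$, we have $\|G^\gamma e^{-\tau G}\|\lesssim(\tau+\varepsilon)^{-\gamma}$ for $\gamma\ge0$. With $\nu=\max\{0,\alpha+\theta-\beta\}<1$, (2.1) therefore yields
$$
\|G(t)^\theta(W(t,s)-e^{-(t-s)G(t)})\|\lesssim\int_s^t(t-r)^{-\nu}\|G(r)^\alpha W(r,s)\|\,dr. \tag{2.2}
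$$
For $\theta=\alpha$ this is a weakly singular Volterra inequality, and iteration gives $\|G(t)^\alpha W(t,s)\|\lesssim(t-s)^{-\alpha}$.

For general $\theta$ the right side of (2.2) is then $\lesssim(t-s)^{1-\nu-\alpha}$, and $1-\nu-\alpha>-\theta$. Together with $\|G^\theta W\|\le\varepsilon^{-\theta}$ this bounds the first term. For the second, reverse time and take adjoints. ∎

Let $U_\varepsilon$ denote the propagator of $C_\varepsilon(\cdot)$.

**Proposition 2.2.** *There is a strongly continuous propagator $U$ of contractions with*
$$
\|U(t,s)-U_\varepsilon(t,s)\|\lesssim\big(\varepsilon/(t-s)\big)^\beta,\qquad s<t. \tag{2.3}
$$
*Every solution of (1.1) equals $U(\cdot,s)x$. If $\beta>\alpha$, then $u=U(\cdot,s)x$ is a solution for every $x$, and $\|u'(t)\|\lesssim\|x\|/(t-s)$.*

*Proof.* Choose $\mu$ with $\alpha<\mu<\min\{1,\theta_0\}$, and put $\mu'=1+\beta-\mu<\theta_0$. Let $\varepsilon/2\le\varepsilon'\le\varepsilon$. Then
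$$
U_\varepsilon(t,s)-U_{\varepsilon'}(t,s)=(\varepsilon-\varepsilon')\int_s^tU_{\varepsilon'}(t,r)C_{\varepsilon'}(r)C_\varepsilon(r)U_\varepsilon(r,s)\,dr .
$$
By the spectral theorem, $\varepsilon\|C_{\varepsilon'}^{1-\mu}C_\varepsilon^{1-\mu'}\|\lesssim\varepsilon^\beta$, and likewise with $\mu,\mu'$ exchanged. On the upper half of $[s,t]$ apply Lemma 2.1 with exponent $\mu$ on the left and $\mu'$ on the right. On the lower half exchange them. This gives the bound $\varepsilon^\beta(t-s)^{-\beta}$. Repeated halving of $\varepsilon$ proves convergence and (2.3).

Contractivity, the propagator law and continuity for $s<t$ pass to the limit. By (2.2) with $\theta=0$, $\|U(t,s)-e^{-(t-s)C(t)}\|\to0$ as $t-s\to0$. Moreover,
$$
\|(1-e^{-(t-s)C(t)})C(r)^{-1}\|\le t-s+L|t-r|^\beta .
$$
Hence $U$ is strongly continuous at every point $(r,r)$.

If $u$ is a solution, the $r$-derivative of $U_\varepsilon(t,r)u(r)$ is $U_\varepsilon(t,r)(C_\varepsilon(r)-C(r))u(r)$. It is bounded by $\|u'(r)\|$ and tends to zero almost everywhere. Hence $u(t)=U(t,s')u(s')$ for $s'>s$, and we let $s'\downarrow s$.

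If $\beta>\alpha$, Lemma 2.1 allows $\theta=1$. Then $u_\varepsilon=U_\varepsilon(\cdot,s)x$ satisfies $\|u_\varepsilon'(t)\|\lesssim\|x\|/(t-s)$. A weak limit in $(C^{-1}+\varepsilon)u_\varepsilon'=-u_\varepsilon$ proves the last assertion. ∎

Under subordination no time regularity is needed; compare [7].

**Lemma 2.3.** *Assume (S$_a$) with $a<1$, and let $B(\cdot)A^{-a}$ be strongly measurable. Then (1.1) has a unique solution $U(\cdot,s)x$, and*
$$
\|A^\theta U(t,s)\|+\|A^\theta U(t,s)^*\|\lesssim(t-s)^{-\theta},\qquad0\le\theta<1 .
$$
*If $\widetilde B$ is a second such family, with propagator $\widetilde U$, then*
$$
U(t,s)-\widetilde U(t,s)=\int_s^tU(t,r)(\widetilde B(r)-B(r))\widetilde U(r,s)\,dr. \tag{2.4}
$$

*Proof.* Iterate the equation
$$
U(t,s)=e^{-(t-s)A}-\int_s^te^{-(t-r)A}B(r)U(r,s)\,dr .
$$
After multiplication by $A^\theta$, the $k$-th term of this Dyson series has norm at most $c^{k+1}(t-s)^{k(1-a)-\theta}/\Gamma(k(1-a)+1-\theta)$. The adjoint series is that of the time-reversed family. This proves the bounds.

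For $s'>s$, the function $u=U(\cdot,s)x$ has $u(s')\in\operatorname{dom}A^{1/2}$, and $Bu$ is bounded on $[s',T]$. By maximal $L^2$-regularity of the self-adjoint operator $A$, $u$ is a solution. Uniqueness follows from $\frac d{dt}\|u\|^2\le0$. Differentiating $(\widetilde U(r,s)x,U(t,r)^*y)$ in $r$ gives (2.4). ∎

By Proposition 2.2, the two constructions agree whenever both apply.

## 3 Results

**Remark 3.1.** (i) For $a<1$, (S$_a$) implies (H1), because $B(t)$ has $A$-bound zero uniformly in $t$. Under (H1) and (S$_a$) with $a\le1$, the norms $\|Au\|$ and $\|C(t)u\|$ are uniformly equivalent. By the Heinz inequality, (H2) then amounts to the condition of [7],
$$
\|A^{-\alpha}(B(t)-B(s))A^{-\alpha}\|\lesssim|t-s|^\beta, \tag{3.1}
$$
understood as a bound on forms. It makes $B(\cdot)A^{-a}$ weakly continuous, hence strongly measurable.

(ii) In [7], (S$_\alpha$) is imposed only for almost every $t$. At an exceptional $t$ one can replace $B(t)$ by the Friedrichs extension of its weak limit on $\operatorname{dom}A^\alpha$. This changes the products of [7] only on a null set of $(t,s)$.

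(iii) Suppose that $\|C(t)^\nu(C(t)^{-1}-C(s)^{-1})\|\le L|t-s|^\beta$ for all $s,t$, with $\nu\in(0,1]$ and $\beta+\nu>1$, as in the theory of [1, 12]. Interpolation with the adjoint estimate gives (H2) with $\alpha=1-\nu/2$, so that $\beta>2\alpha-1$.

### 3.1 Auxiliary estimates

**Lemma 3.2.** *Assume (H1), and fix a time and $h>0$. Put $R=hC(1+hC)^{-1}$ and $F=e^{-hA_1}\cdots e^{-hA_m}$, and let $E$ be either $e^{-R}$ or $e^{-hC}$. There are $K,\kappa>0$, depending only on $m$ and $M$, such that*
$$
F-E=RXR,\qquad\|X\|\le K, \tag{3.2}
$$
$$
\max\{\|Eu\|,\|Fu\|,\|F^*u\|\}^2+\kappa(Ru,u)\le\|u\|^2, \tag{3.3}
$$
$$
\|Ru\|\le K\|(1-F^*)u\|. \tag{3.4}
$$

*Proof.* Put
$$
P_i=1-e^{-hA_i},\quad\Gamma_i=A_iC^{-1},\quad N_i=1-\chi(hA_i)\Gamma_i,\quad Y_i=\Gamma_i+P_iN_i .
$$
Since $hA_i(1-R)=\Gamma_iR$, we have $P_i=P_iR+\varphi(hA_i)\Gamma_iR=Y_iR$. Taking adjoints gives $P_i=RY_i^*$. As $\sum\Gamma_i=1$,
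$$
\sum_iP_i=R+\sum_iP_iN_iR=R+R\Big(\sum_iY_i^*N_i\Big)R. \tag{3.5}
$$
Let $\Pi_{il}$ be the ordered product of the $e^{-hA_k}$ with $i<k<l$. Then $F=1-\sum P_i+\sum_{i<l}P_i\Pi_{il}P_l$, so
$$
F=1-R+RX^\circ R,\qquad X^\circ=\sum_{i<l}Y_i^*\Pi_{il}Y_l-\sum_iY_i^*N_i. \tag{3.6}
$$
Both choices of $E$ have the form $1-R+R^2\eta(R)$ with a fixed bounded function $\eta$. This proves (3.2) with $X=X^\circ-\eta(R)$.

The adjoint of the first identity in (3.5) reads $R=\sum(1-RN_i^*)P_i$. Hence $\|Ru\|^2\lesssim\sum(P_iu,u)$. The second identity then gives $(Ru,u)\lesssim\sum(P_iu,u)$.

Put $u_i=e^{-hA_{i+1}}\cdots e^{-hA_m}u$. Then
$$
\|u\|^2-\|Fu\|^2\ge\sum_k\|P_k^{1/2}u_k\|^2,\qquad u=u_i+\sum_{k>i}P_ku_k .
$$
The second relation gives $\|P_i^{1/2}u\|\le\sum_k\|P_k^{1/2}u_k\|$, and (3.3) follows for $F$. For $F^*$ reverse the order of the factors. For $E$ use the spectral theorem.

For (3.4) we use an argument of Aubin–Nitsche type. The operator $R$ is invertible because $C\ge1$. Put $f=(1-F^*)u$ and $e=u-R^{-1}f$. By (3.6), $(1-F^*)e=R(X^\circ)^*f$. By (3.3),
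$$
\tfrac\kappa2\|Re\|^2\le\operatorname{Re}((1-F^*)e,e)\le\|X^\circ\|\,\|f\|\,\|Re\| .
$$
Since $Ru=f+Re$, this proves (3.4). ∎

Now let $R_j,E_j,F_j$, $0\le j<n$, be triples as in Lemma 3.2. Put $E_{l,k}=E_{l-1}\cdots E_k$ and $E_{k,k}=1$. Define $F_{l,k}$ likewise, and let $D_{l,k}=F_{l,k}-E_{l,k}$. Suppose that for some $\theta\in(\frac12,1]$
$$
\|R_lE_{l,k}\|+\|E_{l+1,k+1}R_k\|\lesssim(l-k+1)^{-\theta},\qquad0\le k\le l<n. \tag{3.7}
$$
These hypotheses pass to subintervals of indices. They are also invariant under *reflection*, by which we mean reversing the indices and taking adjoints. The case $n=1$ being trivial, we fix an integer $p\in[n/3,2n/3]$.

**Lemma 3.3.** *Let $u_j=E_{j,k}z$ and $v_j=F_{j,k}z$. For $k\le l\le n$,*
$$
\|v_l-u_l\|^2+\sum_{k\le j<l}\|R_j(v_j-u_j)\|^2\lesssim\sum_{k\le j<l}\min\{\|R_ju_j\|,\|R_jv_j\|\}^2. \tag{3.8}
$$
*Moreover,*
$$
\|D_{n,0}\|\lesssim n^{1-2\theta}+\|D_{n,p}E_{p,0}\|+\|E_{n,p}D_{p,0}\|, \tag{3.9}
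$$
$$
\|E_{n,p}D_{p,0}x\|\lesssim n^{-\theta}\sum_{j<p}\|R_jF_{j,0}x\|. \tag{3.10}
$$
*If $\theta<1$, then $\|D_{n,0}\|\lesssim n^{1-2\theta}$.*

*Proof.* *Step 1: energy.* The difference $e_j=v_j-u_j$ satisfies
$$
e_{j+1}=F_je_j+R_jX_jR_ju_j=E_je_j+R_jX_jR_jv_j .
$$
Since $E_j$ commutes with $R_j$, (3.2) bounds both $\|R_jE_je\|$ and $\|R_jF_je\|$ by $(1+K)\|R_je\|$. Let $b_j$ be the minimum in (3.8). By (3.3) and $R_j^2\le R_j$,
$$
\|e_{j+1}\|^2\le\|e_j\|^2-\kappa\|R_je_j\|^2+2K(1+K)\|R_je_j\|b_j+K^2b_j^2 .
$$
Young's inequality and summation give (3.8). In particular,
$$
\sum_{k\le j<n}\|R_jF_{j,k}z\|^2\lesssim\sum_{k\le j<n}\|R_jE_{j,k}z\|^2. \tag{3.11}
$$

*Step 2: smoothing for $F$.* Define
$$
\omega(N)=\sup_{k,\ \|x\|\le1}\Big(\sum_{k+N\le j<n}\|R_jF_{j,k}x\|^2\Big)^{1/2}.
$$
This function is non-increasing, and $\omega(0)^2\le1/\kappa$ by (3.3).

Let $Q,N\in\mathbb N$, $k+2QN<n$, $\|x\|\le1$ and $v_j=F_{j,k}x$. Divide $[k,k+QN)$ into $Q$ blocks of length $N$. On one of them, say $[q,l)$, the sum of $\|R_jv_j\|^2$ is at most $1/(\kappa Q)$. By (3.8), $v_l=E_{l,q}v_q+e$ with $\|e\|\lesssim Q^{-1/2}$. By (3.11) and (3.7),
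$$
\sum_{j\ge l}\|R_jF_{j,l}E_{l,q}v_q\|^2\lesssim\sum_{j\ge l}\|R_jE_{j,q}v_q\|^2\lesssim N^{1-2\theta}.
$$
As $k+2QN\ge l+QN$, we obtain
$$
\omega(2QN)\le c_0N^{1/2-\theta}+c_0Q^{-1/2}\omega(QN)
$$
with $c_0$ independent of $Q$. Fix $Q\ge4c_0^2$ and iterate over $N=2^i$. Since $\frac12<2^{1/2-\theta}$, it follows that $\omega(N)\lesssim N^{1/2-\theta}$.

*Step 3: a preliminary rate.* By (3.8), $\|D_{n,p}F_{p,0}\|\lesssim\omega(p)$. By (3.8) and (3.7), $\|D_{n,p}E_{p,0}\|\lesssim n^{1/2-\theta}$, and reflection gives the same bound for $E_{n,p}D_{p,0}$. Hence
$$
\|D_{n,0}\|=\|D_{n,p}F_{p,0}+E_{n,p}D_{p,0}\|\lesssim n^{1/2-\theta}.
$$

*Step 4: doubling the exponent.* Apply Step 3 to both factors of the last term in
$$
D_{n,0}=D_{n,p}E_{p,0}+E_{n,p}D_{p,0}+D_{n,p}D_{p,0}. \tag{3.12}
$$
This proves (3.9). The identity $E_{n,p}D_{p,0}=\sum_{j<p}E_{n,j+1}R_jX_jR_jF_{j,0}$ proves (3.10).

If $\theta<1$ and $\|x\|\le1$, the sum in (3.10) is at most
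$$
1+\sum_{2^i\le n}2^{i/2}\omega(2^i)\lesssim n^{1-\theta}.
$$
The remaining term in (3.9) is handled by reflection. ∎

### 3.2 Main results

**Theorem 3.4.** *Assume (H1), (H2) and $\beta>2\alpha-1$.*

1. *If $\beta<1$, then $\mathrm{err}_n\lesssim n^{-\beta}$.*
2. *If $\beta=1$, then $\mathrm{err}_n\lesssim\sqrt{\log(n+1)}/n$.*
3. *If $\beta=1$ and (H3) holds, then $\mathrm{err}_n\lesssim1/n$.*

*Proof.* Put $\tau=t-s$, $R_j=hC_h(r_j)$ and $E_j=e^{-R_j}$. Apply Lemma 2.1 with $\varepsilon=h$ and $\pi=r_j$ on $(t_j,t_{j+1})$. Then $E_{l,k}=W(t_l,t_k)$. At a grid point we may give $\pi$ either adjacent value. Therefore
$$
\|R_l^\theta E_{l,k}\|+\|E_{l+1,k+1}R_k^\theta\|\lesssim(l-k+1)^{-\theta},\qquad0\le\theta<\theta_0. \tag{3.13}
$$
Duhamel's formula, (2.1) and Lemma 2.1 give
$$
\|U_h(t,s)-E_{n,0}\|\lesssim h^\beta\int_s^t(t-r)^{-\alpha}(r-s)^{-\alpha}dr\lesssim\tau^{1+\beta-2\alpha}n^{-\beta}.
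$$
With (2.3) we get $\|U(t,s)-E_{n,0}\|\lesssim n^{-\beta}$. It remains to estimate $D_{n,0}$.

The condition $\beta>2\alpha-1$ says exactly that $\theta:=(1+\beta)/2<\theta_0$. Since $0\le R_j\le1$, (3.13) implies (3.7) for this $\theta$. Part 1 now follows from Lemma 3.3.

*Part 2.* Here $\theta=1$. Let $u_j=E_{j,k}z$. The spectral theorem gives
$$
(R_ju_j,u_j)-(R_ju_{j+1},u_{j+1})\ge\tfrac12\|R_ju_j\|^2 .
$$
By (2.1), the inequality $\|R^\alpha u\|\le\|Ru\|^\alpha\|u\|^{1-\alpha}$ and Young's inequality,
$$
\begin{aligned}
|((R_{j+1}-R_j)u_{j+1},u_{j+1})|&\le2Lh^{2-2\alpha}\|R_{j+1}^\alpha u_{j+1}\|\,\|R_j^\alpha u_{j+1}\|\\
&\le\tfrac18\big(\|R_{j+1}u_{j+1}\|^2+\|R_ju_j\|^2\big)+ch^2\|z\|^2 .
\end{aligned}
$$
Sum over $k\le j\le n-2$, and use $R_{n-1}^2\le R_{n-1}$ and $R_k\ge h/(1+T)$. This yields
$$
\sum_{k\le j<n}\|R_ju_j\|^2\lesssim(R_kz,z)+nh^2\|z\|^2\lesssim(R_kz,z).
$$
Now let $v_j=F_{j,0}x$ and take $z=v_k$. By (3.11), $\sum_{j\ge k}\|R_jv_j\|^2\lesssim(R_kv_k,v_k)$. Summing over $k$ and using (3.3), we obtain
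$$
\sum_{j<n}(j+1)\|R_jF_{j,0}x\|^2\lesssim\|x\|^2. \tag{3.14}
$$
By the Cauchy–Schwarz inequality, the sum in (3.10) is $\lesssim\sqrt{\log(n+1)}\,\|x\|$. Reflection and (3.9) finish Part 2.

*Part 3.* We may assume $\delta<1-\alpha$. Conditions (H1) and (H3) give $\|(A_i(r)-A_i(r'))C(r')^{-1}\|\lesssim|r-r'|^\delta$. By the resolvent identity, $\Gamma_i(r)$ and $(1+hA_i(r))^{-1}$ are $\delta$-Hölder in norm, uniformly in $h\le T$. Similarly,
$$
\|(R(r)-R(r'))R(r')^{-1}\|=\|(1+hC(r))^{-1}(C(r)-C(r'))C(r')^{-1}\|\lesssim|r-r'|^\delta. \tag{3.15}
$$

The functions $e^{-z}$, $\varphi(z)$ and $\chi(z)$ are smooth functions of $(1+z)^{-1}\in[0,1]$, and $\eta$ is smooth on $[0,1]$. Smooth functions on $[0,1]$ are operator Lipschitz, by Fourier inversion and $\|e^{i\lambda S}-e^{i\lambda S'}\|\le|\lambda|\|S-S'\|$ for self-adjoint $S,S'$. Hence $X(r)$ and $Z(r):=1-R(r)X^\circ(r)^*$ are $\delta$-Hölder, uniformly in $h$. By (3.6) and (3.4),
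$$
1-F^*=ZR,\qquad\|z\|\le K\|Zz\|\quad(z\in\mathfrak H). \tag{3.16}
$$

By (3.9) and reflection it suffices to show $\|D_{n,p}E_{p,0}\|\lesssim1/n$. For unit vectors $x,y$ put $u_j=E_{j,0}x$ and $w_j=F_{n,j}^*y$. Then
$$
(D_{n,p}E_{p,0}x,y)=\sum_{j=p}^{n-1}(X_jR_ju_j,R_jw_{j+1}). \tag{3.17}
$$
Let $q=n-1$ and $\ell_j=(n-j)/n$. The reflected form of (3.14) and the Cauchy–Schwarz inequality give
$$
\sum_j\ell_j^{\delta/2}\|R_jw_{j+1}\|\lesssim1. \tag{3.18}
$$

We claim that $f_j:=R_ju_j-R_qu_q$ satisfies $\|f_j\|\lesssim\ell_j^{\delta/2}/n$ for $j\ge p$. By (3.13), $\|R_ju_j\|\lesssim1/n$, so $\|u_j-u_q\|\lesssim\ell_j$. By (3.15),
$$
\|f_j-R_q(u_j-u_q)\|\lesssim\ell_j^\delta/n .
$$
Also $\|R_qz\|\lesssim\|R_jz\|$ by (3.15). The Heinz inequality and (3.13) with exponent $1+\delta$ therefore give $\|R_q^\delta f_j\|\lesssim n^{-1-\delta}$. Splitting the spectrum of $R_q$ at $\lambda=\ell_j^{-1/2}/n$, we find
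$$
\|f_j\|\lesssim\lambda\ell_j+\ell_j^\delta/n+\lambda^{-\delta}n^{-1-\delta}\lesssim\ell_j^{\delta/2}/n,
$$
as claimed.

By the claim, the Hölder continuity of $X$ and (3.18), the sum (3.17) equals $(X_qR_qu_q,z)+O(1/n)$, where $z=\sum_{j=p}^{n-1}R_jw_{j+1}$. By (3.16), $Z_jR_jw_{j+1}=w_{j+1}-w_j$. Hence
$$
Z_qz=w_n-w_p+\sum_{j=p}^{n-1}(Z_q-Z_j)R_jw_{j+1}.
$$
The right side is bounded by (3.18), so $\|z\|\lesssim1$ by (3.16). Since $\|R_qu_q\|\lesssim1/n$, the proof is complete. ∎

**Theorem 3.5.** *Assume (H2) and (S$_a$) with $a<1$. Then $\mathrm{err}_n\lesssim n^{-\rho}$, where*
$$
\rho=\beta\quad\text{if }\beta\ge2\alpha-1,\qquad\rho=\frac{\beta(1-a)}{2\alpha-a-\beta}\quad\text{if }\beta<2\alpha-1 .
$$

*Proof.* Put $\tau=t-s$ and $B_j=B(r_j)$, and let $\widetilde B=B_j$ on $(t_j,t_{j+1})$. Take $E_j=e^{-hC(r_j)}=\widetilde U(t_{j+1},t_j)$. We have $\|R_ju\|\le\|(hC(r_j))^\theta u\|\lesssim\|(hA)^\theta u\|$. So Lemma 2.3 gives (3.7) for every $\theta\in(\frac12,1)$.

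Apply Lemma 3.3, and estimate (2.4) once by (S$_a$) and once by (3.1). This gives
$$
\|V_n(t,s)-U(t,s)\|\lesssim n^{1-2\theta}+\min\{\tau^{1-a},\ \tau^{1+\beta-2\alpha}n^{-\beta}\}. \tag{3.19}
$$
The minimum is $\lesssim n^{-\rho}$ uniformly in $\tau\le T$. For $\beta<1$ choose $\theta=(1+\beta)/2$, and the theorem follows.

Let $\beta=1$. Increasing $a$ or $\alpha$, we may assume $a=\alpha$. By (3.19) the rate $n^{-1/2}$ holds on every interval. Use (3.12) with $U(t_l,t_k)$ in place of $E_{l,k}$. By reflection it then suffices to prove
$$
\|F_{n,p}u(t_p)-u(t)\|\lesssim1/n,\qquad u=U(\cdot,s)x,\quad\|x\|=1, \tag{3.20}
$$
for both orders of the factors. On $[t_p,t]$, Section 2 gives $\|A^\alpha u\|\lesssim\tau^{-\alpha}$ and $\|u'\|\lesssim1/\tau$.

*First order: $F_j=e^{-hA}e^{-hB_j}$.* We use only $|r_j-t_j|\le h$. Put $u_j=u(t_j)$, $g_j=B_ju_j$ and $Q_j=1-e^{-hB_j}$. By symmetry, $A^{-\alpha}B(r)$ extends to a uniformly bounded operator. Thus $\|A^{-\alpha}Q_j\|\lesssim h$ and $\|g_j\|\lesssim\tau^{-\alpha}$. Together with (3.1) we get, for $r\in[t_j,t_{j+1}]$,
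$$
\|A^{-\alpha}(B(r)u(r)-g_j)\|+h^{-1}\|A^{-\alpha}(Q_ju_j-hg_j)\|\lesssim h/\tau,
$$
and likewise $\|A^{-\alpha}(g_j-g_{j-1})\|\lesssim h/\tau$ for $j>p$.

The defect $d_j=F_ju_j-u_{j+1}$ is therefore
$$
\begin{aligned}
d_j&=\int_{t_j}^{t_{j+1}}e^{-(t_{j+1}-r)A}B(r)u(r)\,dr-e^{-hA}Q_ju_j\\
&=h(1-\chi(hA))(1-e^{-hA})g_j+d_j',
\end{aligned}
$$
where, for $k>j$,
$$
\|e^{-(t_k-t_{j+1})A}d_j'\|\lesssim\frac h\tau\int_{t_j}^{t_{j+1}}(t_k-r)^{-\alpha}dr .
$$
Summation by parts gives
$$
\sum_{j=p}^{k-1}e^{-(t_k-t_{j+1})A}(1-e^{-hA})g_j=g_{k-1}-e^{-(t_k-t_p)A}g_p-\sum_{j=p+1}^{k-1}e^{-(t_k-t_j)A}(g_j-g_{j-1}),
$$
and the right side has norm $\lesssim\tau^{-\alpha}$. Consequently $z_k=\sum_{j=p}^{k-1}e^{-(t_k-t_{j+1})A}d_j$ satisfies $\|z_k\|\lesssim h\tau^{-\alpha}\lesssim1/n$.

The error $e_k=F_{k,p}u_p-u_k$ obeys $e_k=z_k-\sum_{j=p}^{k-1}e^{-(t_k-t_j)A}Q_je_j$. Thus
$$
\|e_k\|\le\frac cn+c\sum_{j=p}^{k-1}h(t_k-t_j)^{-\alpha}\|e_j\| .
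$$
Choose $\lambda$ with $c\int_0^\infty e^{-\lambda r}r^{-\alpha}dr\le\frac12$. Then $\max_ke^{-\lambda t_k}\|e_k\|\le2c/n$, which proves (3.20).

*Second order: $F_j=e^{-hB_j}e^{-hA}$.* Put $F_j'=e^{-hA}e^{-hB_{j-1}}$, to which the first case applies. We have $F_{n,p}e^{-hB_{p-1}}=e^{-hB_{n-1}}F'_{n,p}$ and $\|Q_{p-1}u_p\|+\|Q_{n-1}u_n\|\lesssim h\tau^{-\alpha}$. So (3.20) holds again. ∎

In [7] the main estimate is formulated on $L^2(\mathcal I,\mathfrak H)$, for the evolution generators $\mathcal K_0=\partial_t+A$ and $\mathcal K=\mathcal K_0+\mathcal B$, where $\mathcal B$ is multiplication by $B(\cdot)$.

**Corollary 3.6.** *Under the assumptions of Theorem 3.5,*
$$
\sup_{\tau\ge0}\big\|(e^{-\tau\mathcal K_0/n}e^{-\tau\mathcal B/n})^n-e^{-\tau\mathcal K}\big\|\lesssim n^{-\rho},
$$
*and the same holds with the two factors exchanged.*

*Proof.* The difference acts as the right shift by $\tau$, followed by multiplication by $V_n(t,t-\tau)-U(t,t-\tau)$. Here $r_j=t_j$ for the first order and $r_j=t_{j+1}$ for the second. ∎

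## 4 Examples

In Examples 4.1–4.3 we take $T=1$ and $F_j=e^{-hA}e^{-hB(t_j)}$, with $A$ independent of time. When the data depend on $n$ but the constants in the hypotheses do not, the orthogonal sum over $n$ gives a single example for all large $n$.

**Example 4.1 (the powers are optimal).** As in [9], we use scalar equations. Let $A=\lambda\ge1$, $\tau=1/\lambda$ and $h=\tau/n$, and put
$$
B(t)=b\operatorname{dist}(t/h,\mathbb Z),\qquad b=\min\{\lambda^a,\lambda^{2\alpha-\beta}n^{-\beta}\}.
$$
Then (H1), (H2) and (S$_a$) hold uniformly. We have $V_n(\tau,0)=e^{-1}$ and $U(\tau,0)=e^{-1-b/(4\lambda)}$, so the error is $\gtrsim b/\lambda$.

The choice $\lambda=1$ gives $n^{-\beta}$, and it also satisfies (H3). If $\beta<2\alpha-1$, the choice $\lambda=n^{\beta/(2\alpha-a-\beta)}$ gives $n^{-\rho}$. For $a=1$ this last lower bound is a positive constant, so $\mathrm{err}_n\not\to0$.

**Example 4.2 (the line $\beta=2\alpha-1$).** Let $\alpha\in(\frac12,1)$, $\beta=2\alpha-1$ and $\gamma>0$. We construct data satisfying (H1), (H2) and (S$_1$) with
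$$
\mathrm{err}_n+\mathrm{err}_{n+1}\gtrsim n^{-\gamma}. \tag{4.1}
$$
The solution escapes to infinite frequency in finite time, a mechanism known from counterexamples to backward uniqueness [6].

Let $D$ be multiplication by $e^x$ on $L^2(0,\infty)$. Let $\psi\in C_c^\infty(0,1)$ be real with $\|\psi\|=1$. For $t<1$ put
$$
\sigma=-\log(1-t),\qquad f=\psi(\cdot-\sigma),\qquad g=\partial_\sigma f,\qquad P=(\cdot,f)f .
$$
Then $g\perp f$. With $k=\gamma+2\|\psi'\|^2/\gamma$ define $H(1)=kD$ and
$$
H(t)=k(1-P)D(1-P)+e^\sigma\big(\gamma P-(\cdot,f)g-(\cdot,g)f\big).
$$
The space $\mathfrak H_\sigma=L^2(\sigma,\sigma+1)$ reduces $H(t)$. On it, $\frac\gamma2e^\sigma\le H(t)\lesssim e^\sigma$. On its complement, $H(t)=kD$. Hence $A=1+\gamma D/6$ and $B(t)=H(t)-\gamma D/6\ge0$ satisfy (H1) and (S$_1$).

The operator $D^{-\alpha}(H(t)-kD)D^{-\alpha}$ is $e^{-\beta\sigma}$ times the translate by $\sigma$ of a fixed operator with smooth, compactly supported kernel. Its norm is $O((1-t)^\beta)$ and its $t$-derivative is $O((1-t)^{\beta-1})$. This proves (3.1).

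For $t<1$, $H(t)$ is a bounded smooth perturbation of $kD$, so the propagator is unambiguous there. Since $H(t)f=e^\sigma(\gamma f-g)$, the function $u(t)=e^{-t}(1-t)^\gamma f$ solves (1.1).

Let $h<1/(n+1)$ and $F=e^{-hA}e^{-hB(nh)}$. From $V_{n+1}((n+1)h,0)=FV_n(nh,0)$ we get
$$
\|Fu(nh)-u((n+1)h)\|\le\mathrm{err}_n+\mathrm{err}_{n+1}.
$$
At $t=nh$ we have $he^\sigma\le1$, so $F$ is uniformly bounded below on $\mathfrak H_\sigma$. Hence $\|Fu(nh)\|\gtrsim n^{-\gamma}$. As $h\uparrow1/(n+1)$, we have $u((n+1)h)\to0$. This proves (4.1).

**Example 4.3 (the factor $\sqrt{\log n}$ is necessary).** Fix any $\alpha\in(0,1)$. For large $n$ put $h=1/n$, $N=\lfloor\frac18\log_2n\rfloor$ and $\Lambda=2^N$. Let $\mathfrak H=\mathfrak H_0\oplus\mathbb Ce_*$, where $\mathfrak H_0$ has the orthonormal basis $e_0,\dots,e_N$ and $\|e_*\|=1$. Put $A=A_0\oplus\mu$ with $A_0e_k=2^ke_k$.

Choose a non-zero Lipschitz function $0\le\psi\le1$ supported in $[\frac12,1]$, and define
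$$
\xi(t)=\frac18\Big(e_0+\sum_{k=1}^N2^k\psi(2^k(1-t))e_k\Big),\qquad b(t)=\sqrt n\,e_*+\frac{\xi(t)}{\sqrt n},\qquad B(t)=(\cdot,b(t))b(t).
$$
Then $\|A^{-1}\xi\|\le\sqrt2/8$, $\|\xi\|\lesssim\Lambda$, $\|\xi'\|\lesssim\Lambda^2$ and $\|b\|\le2\sqrt n$. For all sufficiently large $\mu$,
$$
\|B(t)A^{-1}\|\le\tfrac12,\qquad\|A^{-\alpha}B'(t)A^{-\alpha}\|\lesssim\Lambda^3/n\le1 .
$$
So (H1), (S$_1$) and (H2) with $\beta=1$ hold uniformly.

Put $\Xi(t)=(\cdot,\xi(t))\xi(t)$, and let $\mu\to\infty$ with $n$ fixed. By dominated convergence in the Dyson series, $U(1,0)e_0$ tends to the evolution of $e_0$ under $A_0+h\Xi(t)$. Since $e^{-hB}=1-h\varphi(h\|b\|^2)B$, the vector $V_n(1,0)e_0$ tends to the ordered product of the factors
$$
e^{-hA_0}\big(1-h^2\varphi(1+h^2\|\xi(t_j)\|^2)\,\Xi(t_j)\big)
$$
applied to $e_0$.

Expand both limits to first order in $h\Xi$. The remainders are $O(h^2\Lambda^4)$. The function $J(r)=e^{-(1-r)A_0}\Xi(r)e^{-rA_0}e_0$ has Lipschitz constant $O(\Lambda^3)$, so replacing its Riemann sum by its integral costs no more. Hence
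$$
\lim_{\mu\to\infty}(V_n(1,0)-U(1,0))e_0=(1-\varphi(1))\,h\int_0^1J(r)\,dr+O(n^{-3/2}).
$$
Here $1-\varphi(1)=e^{-1}$. For $1\le k\le N$, the $e_k$-component of $\int_0^1J$ is at least $\frac1{64}e^{-2}\int\psi$. For large $\mu$ the error is therefore $\gtrsim\sqrt N/n\gtrsim\sqrt{\log n}/n$.

**Example 4.4 (confining potentials).** On $L^2(\mathbb R^d)$ let $A_1=-\Delta$ and $A_2(t)=V(t,\cdot)$, where $V\ge1$ is smooth in $x$ and $\Delta V\le cV$. The space $C_c^\infty$ is a core for $-\Delta+V$. On it,
$$
2\operatorname{Re}(-\Delta u,Vu)\ge-((\Delta V)u,u)\ge-c\|Cu\|^2 .
$$
Thus $\|\Delta u\|^2+\|Vu\|^2\le(1+c)\|Cu\|^2$, which gives (H1). By the Heinz inequality, (H2) holds if
$$
|V(t,x)-V(s,x)|\le L|t-s|^\beta V(t,x)^\alpha V(s,x)^\alpha .
$$
In the next two cases neither summand is relatively bounded by the other.

* Let $V=1+\omega(t)^2|x-q(t)|^2$, with Lipschitz functions $\omega>0$ and $q$. Then (H2) holds with $\alpha=\frac12$ and $\beta=1$, and (H3) holds too. Hence $\mathrm{err}_n\lesssim1/n$.
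* Let $V=(1+|x|^2)^{p(t)}$, where $p:\mathcal I\to[p_0,p_1]\subset(0,\infty)$ is $\beta$-Hölder, $\beta<1$ and $p_1-p_0<\beta(p_0+p_1)$. Any $\alpha$ with $p_1/(p_0+p_1)<\alpha<(1+\beta)/2$ is admissible. Hence $\mathrm{err}_n\lesssim n^{-\beta}$, although for non-constant $p$ even the form domain of $C(t)$ depends on $t$.
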